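\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\NE}{\overline{NE}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title[The generalized foliated cone theorem of rank one]{A short proof of the generalized foliated cone theorem of rank one}
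\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}
\keywords{Foliations, Generalized pairs, Cone theorem, Wronskians.}

\begin{document}

\begin{abstract}
We give a short proof of Mengchu Li's cone theorem for generalized foliated quadruples of rank one, by differentiating sections of line bundles along the foliation. The proof needs no bend and break, no resolution of foliations and no induction on dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A minimal model program starts from a cone theorem, which represents the negative extremal rays of the cone of curves by rational curves of bounded degree. For a foliation, these curves should be tangent to the leaves.

In rank one, the first such theorems are due to Bogomolov and McQuillan \cite{BM16} and to McQuillan \cite{McQ24}. Cascini and Spicer \cite[Theorem 4.8]{CS25} treated foliated pairs by means of adjunction. Li allowed a nef part, first on threefolds \cite[Theorem 1.2]{Li25} and then in every dimension \cite[Theorem 1.1]{Li26}, and used the result to prove the uniqueness of MMP outputs \cite[Theorem 1.2]{Li26}.

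The purpose of this paper is to give a direct proof of Li's cone theorem. The statement below is \cite[Theorem 1.1]{Li26}, without the hypothesis that $B$ is $\R$-Cartier.

\begin{theorem}\label{thm:main}
Let $(X,\cF,B,\bM)$ be a generalized foliated quadruple of rank one, where $X$ is normal and projective and $K_\cF$ is $\Q$-Cartier. Put $K=K_\cF+B+\bM_X$. Then
\[
\NE(X)=\NE(X)_{K\geq 0}+\NE(X)_{-\infty}+\sum_{j\in\Lambda}\R_{\geq0}[C_j],
\]
where $\Lambda$ is at most countable and each $C_j$ is an $\cF$-invariant rational curve, tangent to $\cF$, with $0<-K\cdot C_j\leq 2$. Here $\NE(X)_{-\infty}$ denotes the sum of the images of $\NE(W)\to\NE(X)$ over all non-lc centers $W$ of $(X,\cF,B,\bM)$.
\end{theorem}

The proof in \cite{Li26} studies the null locus of a supporting function. To show that its relevant components are invariant, it constructs analytic invariant surfaces, extracts divisors over them by functorial principalization on a stack, and applies adjunction inductively. A resolution theorem for foliations is used to show that the non-lc locus is closed, and the curves come from bend and break. None of these steps is needed here.

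Our argument runs as follows. Let $\alpha$ span a $K$-negative extremal ray, and let $W$ be a minimal subvariety such that $\alpha$ comes from $\NE(W)$. Then $\alpha$ is non-negative on every divisor which is pseudo-effective on $W$. We produce such divisors by differentiation. If $\partial$ is a local generator of $\cF$ and $s$ is a section of $L$, then the first derivative $\partial^ks$ that does not vanish on $W$ is a section of $(L+kK_\cF)|_W$. Suppose that $W$ is not a non-lc center. Applying a weighted form of this observation to $L\approx m(B+\bM_X)$ gives
\[
(B+\bM_X)\cdot\alpha\geq-\max\{K_\cF\cdot\alpha,0\}.
\]
Hence $K_\cF\cdot\alpha<0$ and $(B+\bM_X)\cdot\alpha\geq 0$. The vector field $\partial$ cannot vanish along $W$, since the eigenvalues of its linear part would make $K_\cF|_W$ pseudo-effective. Applying the same observation to Wronskians then shows that the leaf through a general point of $W$ has a curve $C$ as its Zariski closure, and that
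\[
\alpha-\tfrac12(-K_\cF\cdot\alpha)[C]\in\NE(X).
\]
By extremality, $C$ spans the ray.

Several of these ideas have a history. Wronskians of a linear system along a vector field are Pereira's extactic divisors \cite{Per01}, and the underlying foliated jets were used for a Bertini theorem in \cite[Section 3]{CMS26}. Proving that a leaf is algebraic by counting sections along it is the method of \cite{BM16,Bos01}, which Campana and P\u{a}un \cite{CP19} extended to movable classes. The link between log canonicity and non-nilpotent linear parts is due to McQuillan and Panazzolo \cite[Fact I.ii.4]{MP13}; we reprove the implication that we need. No theorem on foliations is taken from these papers. Besides textbook material, we use only Seidenberg's theorem on derivations, recalled in Section~\ref{sec:prelim}.

\subsection*{AI disclosure}
This paper, including its proofs, was written by a language model.

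\section{Preliminaries}\label{sec:prelim}

Varieties and subvarieties are integral and defined over $\C$. From now on, $(X,\cF,B,\bM)$ and $K$ are as in Theorem~\ref{thm:main}.

\subsection{Divisors and valuations}\label{subsec:div}
We use big and pseudo-effective $\R$-Cartier divisors on projective varieties that need not be normal; see \cite[Section 2.2]{Laz04}. If $\pi:T'\to T$ is surjective and generically finite, then $D$ is big (resp.\ pseudo-effective) if and only if $\pi^*D$ is.

A valuation is \emph{divisorial} if it is a positive rational multiple of $\ord_G$ for a prime divisor $G$ on some normal model. Consider a valuation of a function field of transcendence degree $d$, trivial on $\C$, whose value group is a nonzero cyclic subgroup of $\Q$. By Zariski's criterion \cite[Lemma 2.45]{KM98}, it is divisorial if and only if its residue field has transcendence degree $d-1$. The transcendence degree of a residue field extension is at most that of the field extension. Hence divisorial valuations remain divisorial when extended to a finite extension, and their restrictions to subfields containing $\C$ are divisorial or trivial.

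\subsection{Foliation}\label{subsec:fol}
The foliation $\cF$ is a saturated rank one subsheaf $T_\cF\subset T_X$, and $T_\cF\cong\cO_X(-K_\cF)$. A subvariety is \emph{$\cF$-invariant} if, at its generic point, $T_\cF$ is free and preserves its ideal. A curve $C$ is \emph{tangent} to $\cF$ if $T_C\subset T_\cF|_C$ at its general points. For a prime divisor $G$ on a birational model of $X$, put $\epsilon(G)=0$ if $G$ is invariant for the induced foliation, and $\epsilon(G)=1$ if it is not.

Fix an algebraic closure $\Omega$ of $\C(X)$ and a nonzero rational section $\xi$ of $T_\cF$, viewed as a derivation of $\Omega$. We take $K_\cF=-\Div\xi$, and fix $r>0$ such that $rK_\cF$ is Cartier.

Let $U\subset X$ be an affine open set on which $rK_\cF=\Div\rho$. Choose $\rho^{1/r}\in\Omega$, let $V$ be the normalization of $U$ in $\C(X)(\rho^{1/r})$, and put $\partial=\rho^{1/r}\xi$. We call $(U,V,\partial)$ a \emph{chart}. This is the usual index one cover. The map $V\to U$ is Galois and \'etale in codimension one, so $\partial$ is regular in codimension one and is therefore a derivation of $\cO(V)$. The Galois group multiplies $\partial$ by $r$-th roots of unity, and $\partial^{\otimes r}$ generates $\cO_U(-rK_\cF)$. If $K_\cF$ is Cartier, one can take $r=1$ and $V=U$ throughout.

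For two charts $(U_i,V_i,\partial_i)$, $i=1,2$, we have
\[
\partial_2=u\partial_1,\qquad u^r\in\cO(U_1\cap U_2)^*.
\]
Let $V_{12}$ be the normalization of $U_1\cap U_2$ in $\C(V_1)(u)=\C(V_2)(u)$. It is \'etale over both $V_1$ and $V_2$. In particular, $\partial_1$ and $\partial_2$ are derivations of $\cO(V_{12})$.

We will use Seidenberg's theorem \cite[\S 3]{Sei66}: a derivation of a Noetherian domain containing $\Q$ preserves the integral closure of that domain.

\subsection{Generalized foliated structure}
By definition, $B\geq0$ is an $\R$-divisor, the b-divisor $\bM$ descends to a nef $\R$-divisor $\bM_Y$ on some projective resolution $f:Y\to X$, and $K$ is $\R$-Cartier. Thus
\[
\Delta:=B+\bM_X
\]
is $\R$-Cartier. Put $P=f^*\Delta-\bM_Y$. Since $-P$ is $f$-nef and $f_*P=B\geq0$, the negativity lemma \cite[Lemma 3.39]{KM98} gives $P\geq0$. Replacing $Y$ by a higher model replaces $P$ by its pullback, so $v(P)$ is well defined for every divisorial valuation $v$ of $\C(X)$.

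For a prime divisor $G$ on such a model $Y$, let $a(G,\cF)$ be the coefficient of $G$ in $K_{\cF_Y}-f^*K_\cF$, where $\cF_Y$ is the induced foliation. The discrepancy of the quadruple is $a(G,\cF,B,\bM)=a(G,\cF)-\ord_G(P)$. The center of $G$ on $X$ is a \emph{non-lc center} if this number is less than $-\epsilon(G)$. So if the center of $G$ is not a non-lc center, then
\begin{equation}\label{eq:lc}
\ord_G(P)\leq a(G,\cF)+\epsilon(G).
\end{equation}

\subsection{Cone of curves}
By Kleiman's criterion \cite[Theorem 1.18, Corollary 1.19]{KM98}, $\NE(X)$ is dual to the ample cone, and an ample class cuts out a compact base of $\NE(X)$. Consequently, finite sums of closed subcones of $\NE(X)$ are closed. Likewise, for a subvariety $W$, the image $N(W)$ of $\NE(W)\to\NE(X)$ is the closed cone generated by the curves in $W$.

\begin{definition}
A class $\alpha\in N_1(X)$ is \emph{movable on $W$} if $D\cdot\alpha\geq0$ for every $\R$-Cartier divisor $D$ on $X$ such that $D|_W$ is pseudo-effective.
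\end{definition}

The following standard argument takes the place of supporting functions and null loci.

\begin{lemma}\label{lem:movable}
If $\alpha$ spans an extremal ray of $\NE(X)$, then there is a subvariety $W$ such that $\alpha\in N(W)$ and $\alpha$ is movable on $W$.
\end{lemma}

\begin{proof}
Choose $W$ minimal with $\alpha\in N(W)$. By approximation and scaling, it suffices to prove $D\cdot\alpha\geq0$ when $D$ is Cartier and $D|_W$ has a nonzero section. Let $W_1,\dots,W_q$ be the components of the zero set of this section. A curve in $W$ either lies in some $W_i$ or has non-negative degree against $D$. Hence
\[
\alpha\in\NE(X)_{D\geq0}+N(W_1)+\dots+N(W_q),
\]
as the right hand side is closed. By extremality $\alpha$ lies in one of the summands, and by minimality it lies in the first.
\end{proof}

\section{Valuations and Wronskians}\label{sec:tools}

In this section we fix a subvariety $W\subset X$ of positive dimension. If $W\neq X$, we choose $f:Y\to X$ so that it carries a prime divisor $E$ with $f(E)=W$, and we extend $\ord_E$ to a valuation $w:\Omega^*\to\Q$. If $W=X$, we let $w$ be the trivial valuation of $\Omega$.

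Charts are assumed to meet $W$ unless stated otherwise. Then $w\geq0$ on the rings $\cO(V)$ and $\cO(V_{12})$. The center of $w$ on $V$ is a subvariety $W'$ lying over $W\cap U$. We write $(S,\fm)$ for the local ring of $V$ at the generic point of $W'$. Shrinking $U$ does not change $S$ or $\partial$.

The first lemma moves $w$ along the flow of $\partial$, giving weight $c$ to the time variable. It is the only place where discrepancies enter.

\begin{lemma}\label{lem:flow}
Assume that $W\neq X$, and fix a chart. Let $c\in\Q$, and suppose that there is $\delta>0$ such that
\begin{equation}\label{eq:conv}
w(\partial^kz)+kc\geq\delta k\qquad\text{for all $z\in S$ and $k\geq0$.}
\end{equation}
Then the formula
\[
v(z)=\min_{k\geq0}\{w(\partial^kz)+kc\},\qquad z\in S,
\]
defines a valuation of $\C(V)$, whose restriction to $\C(X)$ is divisorial with center $W$. If $W$ is not a non-lc center, then $0\leq v(P)\leq c$.
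\end{lemma}

\begin{proof}
Let $S\{t\}\subset S[[t]]$ be the ring of series $\sum z_kt^k$ with $w(z_k)+kc\to\infty$. It carries the Gauss valuation
\[
\tilde w\Big(\sum z_kt^k\Big)=\min_k\{w(z_k)+kc\},
\]
for which $S[t]$ is dense. By Zariski's criterion, $\tilde w$ is divisorial on $\C(V)(t)$. By \eqref{eq:conv}, the automorphism $e^{t\partial}$ of $S[[t]]$, which fixes $t$, restricts to an injective homomorphism $\phi:S[t]\to S\{t\}$. We have $v=\tilde w\circ\phi$ on $S$, so $v$ is a valuation.

The image of $\phi$ is dense. Indeed, it contains $t$, and for $z\in S$ we have
\[
\phi\Big(\sum_{k<N}\frac{(-t)^k}{k!}\partial^kz\Big)-z=\sum_{k\geq N}q_k\,t^k\partial^kz\qquad\text{with } q_k\in\Q,
\]
which has value at least $\delta N$. So $S[t]$ and $\phi(S[t])$ are both dense in $S\{t\}$. It follows that the valuations $\tilde w$ and $\tilde w\circ\phi$ of $\C(V)(t)$ have the same value group and isomorphic residue fields. Thus $\tilde w\circ\phi$ is divisorial, and $v|_{\C(X)}$ is divisorial or trivial. By \eqref{eq:conv}, $v\geq0$ on $S$, and $v(z)>0$ if and only if $w(z)>0$. So the center of $v$ on $X$ is $W$, and $v|_{\C(X)}=e\cdot\ord_G$ for some $e>0$ and some prime divisor $G$ on a resolution $Y'\to Y$.

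The definition of $v$ gives $v(\partial z)\geq v(z)-c$ for $z\in S$. As logarithmic derivatives are additive,
\begin{equation}\label{eq:logder}
v(\partial z/z)\geq-c\qquad\text{for all } z\in\C(V)^*.
\end{equation}
Let $\lambda$ generate $T_{\cF_{Y'}}$ at the generic point of $G$, and write $\xi=h\lambda$. The coefficient of $G$ in $K_{\cF_{Y'}}$ is $-\ord_Gh$, and its coefficient in the pullback of $K_\cF$ is $\frac1r\ord_G\rho$. Therefore
\[
\partial=\rho^{1/r}h\,\lambda,\qquad v(\rho^{1/r}h)=-e\,a(G,\cF).
\]
Since $T_{\cF_{Y'}}$ is saturated, there is $z\in\cO_{Y',G}$ such that $\lambda z$ is a unit. If $G$ is invariant, then $z$ must be a unit. Otherwise we can take $z$ to be a uniformizer. In both cases $\ord_G(\lambda z/z)=-\epsilon(G)$, and \eqref{eq:logder} becomes
\[
e\,\big(a(G,\cF)+\epsilon(G)\big)\leq c.
\]
The last assertion now follows from \eqref{eq:lc} and $P\geq 0$.
\end{proof}

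Now let $L$ be a Cartier divisor on $X$, and let $s_0,\dots,s_n\in H^0(X,L)$. In a chart with a trivialization of $L$, the $s_l$ are functions. For integers $0\leq k_0<\dots<k_n$, put
\[
\bk=(k_0,\dots,k_n),\qquad|\bk|=\sum k_i,\qquad\Theta_\bk=\det\big(\partial^{k_i}s_l\big)_{0\leq i,l\leq n}\in\cO(V).
\]
The second lemma says that a leading term among these Wronskians behaves like a global section.

\begin{lemma}\label{lem:wronskian}
Let $\alpha$ be movable on $W$. There is a constant $b\geq0$, independent of $L$, of the sections and of $\bk$, with the following property. Suppose that, in some chart,
\[
j:=w(\Theta_\bk)<\infty\qquad\text{and}\qquad w(\Theta_\bl)>j\quad\text{whenever }|\bl|<|\bk|.
\]
Then
\[
\big((n+1)L+|\bk|K_\cF\big)\cdot\alpha\geq-bj.
\]
\end{lemma}

\begin{proof}
Put $D=(n+1)L+|\bk|K_\cF$. Pass from one chart to another, so that $\partial_2=u\partial_1$ and each $s_l$ is multiplied by a unit $h$. By the Leibniz rule,
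\[
\partial_2^k(hs)=hu^k\,\partial_1^ks+\sum_{p<k}h_{k,p}\,\partial_1^ps,
\]
where $h_{k,p}\in\cO(V_{12})$ does not depend on $s$. Expanding the determinant by rows gives
\begin{equation}\label{eq:transition}
\Theta^{(2)}_\bk-h^{n+1}u^{|\bk|}\Theta^{(1)}_\bk\in\sum_{|\bl|<|\bk|}\cO(V_{12})\,\Theta^{(1)}_\bl .
\end{equation}
Thus $w(\Theta_\bk)=j$ in every chart, and the left hand side of \eqref{eq:transition}, taken with the given chart as the first one, has value greater than $j$. Moreover, $\Theta_\bk^r$ is Galois invariant, so it lies in $\cO(U)$ and defines a section of $rD$ over $U$.

If $W=X$, then $j=0$ and these local sections glue to a nonzero section of $rD$. Hence $D\cdot\alpha\geq0$, and we take $b=0$.

Assume that $W\neq X$. The pullback of $\Theta_\bk^r$ is a section of $r(f^*D-jE)$ over $f^{-1}(U)$ which does not vanish identically on $E$. By \eqref{eq:transition}, the restrictions of these sections to $E$ agree on overlaps. So $r(f^*D-jE)|_E$ is linearly equivalent to an effective Cartier divisor.

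We descend to $W$ through a general multisection, as in the last part of the proof of \cite[Theorem 1.1]{Li26}. Effective Cartier divisors on $E$ have countably many numerical classes. Choose an effective representative of each class, and a point $y\in E$ outside all of them which lies on a fiber of $E\to W$ of dimension $\dim E-\dim W$. Cutting $E$ by that many general very ample divisors through $y$, we obtain a subvariety $\Sigma\ni y$ such that $\Sigma\to W$ is surjective and generically finite. By the choice of $y$, every effective Cartier divisor on $E$ restricts to a pseudo-effective class on $\Sigma$. Since $f^*A|_\Sigma$ is big for $A$ ample, we can fix an ample divisor $A$ on $X$ such that $(f^*A+E)|_\Sigma$ is big. These choices depend only on $E$.

As $j\geq0$, the divisor
\[
f^*(D+jA)|_\Sigma=(f^*D-jE)|_\Sigma+j(f^*A+E)|_\Sigma
\]
is pseudo-effective. Hence $(D+jA)|_W$ is pseudo-effective, and the lemma holds with $b=A\cdot\alpha$.
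\end{proof}

\section{Proof of the main theorem}

We keep the notation of Section~\ref{sec:tools}. In the next three propositions, $\alpha$ is a class which is movable on $W$. The first one handles the boundary and the nef part at once.

\begin{proposition}\label{prop:boundary}
If $W$ is not a non-lc center, then $\Delta\cdot\alpha\geq-\max\{K_\cF\cdot\alpha,0\}$.
\end{proposition}

\begin{proof}
Since $f^*\Delta=\bM_Y+P$, the divisor $\Delta$ is pseudo-effective. This settles the case $W=X$, so assume that $W\neq X$. Put $\kappa=\max\{K_\cF\cdot\alpha,0\}$, fix a chart, and let $c>0$ be rational. Then \eqref{eq:conv} holds with $\delta=c$, and Lemma~\ref{lem:flow} gives a valuation $v$ with $v(P)\leq c$.

Let $A$ be ample on $X$. By Kodaira's lemma, $f^*A\sim_\Q H+N$ with $H$ ample and $N\geq0$. For every $\eta>0$, the class
\[
f^*(\Delta+\eta A)-(P+\eta N)\equiv\bM_Y+\eta H
\]
is ample. As ampleness is open, we can find $\Q$-Cartier $\Q$-divisors $\Delta_i$ on $X$ and $\Q$-divisors $P_i\geq0$ supported on $\Supp(P+N)$ such that $f^*\Delta_i-P_i$ is ample, $\Delta_i\to\Delta$ in $N^1(X)$, and $P_i\to P$ coefficientwise. For $m$ sufficiently divisible, some member of $|m(f^*\Delta_i-P_i)|$ does not contain the center of $v$ on $Y$. Adding $mP_i$ to it gives a section
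\[
s\in H^0(X,m\Delta_i)\qquad\text{with}\qquad v(s)=m\,v(P_i).
\]

Shrink the chart so that $m\Delta_i$ is trivial on it. Choose $k$ with $v(s)=w(\partial^ks)+kc$, and put $j=w(\partial^ks)$. Then $j\leq v(s)$ and $k\leq v(s)/c$. For $l<k$ we have $w(\partial^ls)\geq j+(k-l)c>j$. So Lemma~\ref{lem:wronskian} applies with $n=0$, and yields
\[
m\Delta_i\cdot\alpha\geq-bj-k\kappa\geq-m\,v(P_i)\,(b+\kappa/c).
\]
Dividing by $m$ and letting $i\to\infty$, we get $\Delta\cdot\alpha\geq-bc-\kappa$. Since $b$ does not depend on $c$, we may let $c\to0$.
\end{proof}

Next we treat the case in which the vector field vanishes along $W'$.

\begin{proposition}\label{prop:singular}
If $K_\cF\cdot\alpha<0$ and $\partial S\subset\fm$ in some chart, then $W$ is a non-lc center.
\end{proposition}

\begin{proof}
Since $\partial\neq0$, we have $W\neq X$. Since the maps $V_{12}\to V_i$ are \'etale, the condition $\partial S\subset\fm$ holds in every chart. It implies that $\partial$ acts $\C(W')$-linearly on $\fm/\fm^2$. We claim that this action is nilpotent.

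Let $t^d+\chi_1t^{d-1}+\dots+\chi_d$ be its characteristic polynomial. If $I\subset\cO(V)$ is the ideal of $W'$, the action comes from an endomorphism of the finite $\cO(W')$-module $I/I^2$. By Cayley--Hamilton, its eigenvalues are integral over $\cO(W')$, and so are the $\chi_i$. Comparing two charts on $V_{12}$, we see that $\chi_i$ gets multiplied by the residue of $u^i$. Cover $W$ by finitely many charts, and let $T$ be the normalization of $W$ in the compositum of their fields $\C(W')$, taken inside the residue field of $w$. Then the functions $\chi_i^r$ glue to a section of $irK_\cF|_T$. As $K_\cF\cdot\alpha<0$, the divisor $K_\cF|_W$ is not pseudo-effective. Hence all $\chi_i$ vanish, which proves the claim.

We can therefore choose generators $x_1,\dots,x_d$ of $\fm$ with
\[
\partial x_i\in(x_{i+1},\dots,x_d)+\fm^2.
\]
Give $x_i$ the weight $d+i$, and let $J_p\subset S$ be the ideal generated by the monomials of weight at least $p$. Then $\partial x_i\in J_{d+i+1}$ and $\partial S\subset J_1$, so $\partial J_p\subset J_{p+1}$ for all $p\geq0$. Put $\delta=\frac1{4d}\min_iw(x_i)>0$. All weights are at most $2d$, so $w\geq2\delta p$ on $J_p$. Thus $w(\partial^kz)\geq2\delta k$ for all $z\in S$, and \eqref{eq:conv} holds with $c=-\delta<0$. By Lemma~\ref{lem:flow}, $W$ is a non-lc center.
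\end{proof}

In the remaining case, Wronskians produce the curve. The inequality \eqref{eq:MM} below plays the role of the bend and break estimate \cite[Theorem 2.27]{Spi20}.

\begin{proposition}\label{prop:leaf}
If $K_\cF\cdot\alpha<0$ and $\partial S\not\subset\fm$ in some chart, then there is an $\cF$-invariant curve $C$, tangent to $\cF$, such that
\[
\alpha-\tfrac12(-K_\cF\cdot\alpha)[C]\in\NE(X)\qquad\text{and}\qquad-K_\cF\cdot C\leq2-2g(\tilde C),
\]
where $\tilde C$ is the normalization of $C$.
\end{proposition}

\begin{proof}
Choose a closed point $x\in W'$ at which some $\partial z$, with $z\in\cO(V)$, does not vanish. The formal leaf through $x$ is the ring homomorphism
\[
\gamma:\cO(V)\to\C[[t]],\qquad\gamma(z)=\sum_{k\geq0}(\partial^kz)(x)\,\frac{t^k}{k!}.
\]
Its kernel $\fp$ is a $\partial$-stable prime ideal. Since the image of $\gamma$ is larger than $\C$, this ideal defines a subvariety $C'\subset V$ of positive dimension, on which $\partial$ induces a nonzero derivation. Let $C\subset X$ be the closure of the image of $C'$.

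Let $A$ be an ample Cartier divisor, and trivialize it near the image of $x$. For $m\gg0$, choose $s_0,\dots,s_n\in H^0(X,mA)$ which restrict to a basis of $H^0(C,mA|_C)$. The series $\gamma(s_0),\dots,\gamma(s_n)$ are linearly independent, so $\Theta_\bk(x)\neq0$ for some $\bk$. In particular, $w(\Theta_\bk)=0$. Among all $\bk$ with $w(\Theta_\bk)=0$, take one with $|\bk|$ minimal. Lemma~\ref{lem:wronskian} with $j=0$ gives
\[
(n+1)\,mA\cdot\alpha\geq|\bk|\,(-K_\cF\cdot\alpha)\geq\frac{n(n+1)}2\,(-K_\cF\cdot\alpha).
\]
So $n=h^0(C,mA|_C)-1$ grows at most linearly in $m$, and $C$ is a curve. Then $n/m\to A\cdot C$, and
\begin{equation}\label{eq:MM}
A\cdot\alpha\geq\tfrac12(-K_\cF\cdot\alpha)\,(A\cdot C).
\end{equation}
The curve $C$ does not depend on $A$, so Kleiman's criterion gives $\alpha-\frac12(-K_\cF\cdot\alpha)[C]\in\NE(X)$.

Since $\C(C')$ is finite over $\C(C)$, there is $z\in\cO(U)$ with $\partial z\notin\fp$. The derivation $\lambda=(\partial z)^{-1}\partial=(\xi z)^{-1}\xi$ preserves $\C(X)$, the local ring $\cO_{V,C'}$ and its maximal ideal. Hence it preserves $\cO_{X,C}=\cO_{V,C'}\cap\C(X)$ and its maximal ideal. As $\lambda z=1$, it generates $T_\cF$ at the generic point of $C$, and it restricts to a nonzero vector field on $C$. Thus $C$ is $\cF$-invariant and tangent to $\cF$.

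The genus bound is the usual adjunction for invariant curves, cf.\ \cite[Section 3]{CS25}. We show that the nonzero rational map
\[
\cO_X(-rK_\cF)|_{\tilde C}\dashrightarrow T_{\tilde C}^{\otimes r},\qquad\lambda^{\otimes r}\mapsto(\lambda|_C)^{\otimes r},
\]
is regular. Take any chart $(U_1,V_1,\partial_1)$ meeting $C$, whether or not it meets $W$. Then $\partial_1=u\lambda$, where $u^r$ is a unit at the generic point of $C$ and $\C(V_1)=\C(X)(u)$. So $V_1\to U_1$ is \'etale over that point, and $\partial_1$ restricts to a vector field on each curve lying over $C$. By Seidenberg's theorem, it is regular on the normalization of such a curve. Hence $(\partial_1y)^r$ is regular for every local function $y$ on $\tilde C$ over $U_1$. This means that the generator $\partial_1^{\otimes r}$ has regular image. Comparing degrees gives $-K_\cF\cdot C\leq2-2g(\tilde C)$.
\end{proof}

It remains to combine the three propositions.

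\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\R_{\geq0}\alpha$ be a $K$-negative extremal ray of $\NE(X)$ which is not contained in $\NE(X)_{-\infty}$. Let $W$ be given by Lemma~\ref{lem:movable}. Since $\alpha\in N(W)$, the subvariety $W$ has positive dimension and is not a non-lc center. As $(K_\cF+\Delta)\cdot\alpha<0$, Proposition~\ref{prop:boundary} forces
\[
K_\cF\cdot\alpha<0\qquad\text{and}\qquad\Delta\cdot\alpha\geq0.
\]
By Proposition~\ref{prop:singular}, we have $\partial S\not\subset\fm$. Let $C$ be the curve given by Proposition~\ref{prop:leaf}. Then $\alpha$ is the sum of a positive multiple of $[C]$ and an element of $\NE(X)$, so $[C]$ spans $R$ by extremality. Therefore
\[
0<-K\cdot C\leq-K_\cF\cdot C\leq2-2g(\tilde C).
\]
Hence $C$ is rational and $-K\cdot C\leq2$.

Choose one such curve $C_j$ for each such ray. There are at most countably many of these rays, because they are spanned by integral classes. Finally, $\NE(X)$ is a closed convex cone containing no line, so each of its elements is a finite sum of elements of extremal rays \cite[Theorem 18.5]{Roc70}. Every extremal ray lies in $\NE(X)_{K\geq0}$, lies in $\NE(X)_{-\infty}$, or is spanned by some $[C_j]$. This gives the required decomposition.
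\end{proof}

\begin{remark}
The inequalities in Propositions~\ref{prop:boundary} and~\ref{prop:leaf} are sharp. As in \cite[Remark 4.5]{Li26}, let $\cF$ be induced by the ruling of the Hirzebruch surface $\mathbb{F}_n$, with $n\geq1$. Take $\bM=0$, and let $B=W$ be the negative section. For $\alpha=[W]$ we have $K_\cF\cdot\alpha=n$ and $\Delta\cdot\alpha=-n$. If instead $W$ is a fiber and $\alpha=[W]$, then $C=W$ and $K_\cF\cdot\alpha=-2$, so equality holds in \eqref{eq:MM}.
\end{remark}

\end{document}
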